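\documentclass[11pt,a4paper,british]{amsart}
\usepackage{amssymb,babel}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{maintheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\Sb}{\mathbb{S}}
\newcommand*{\Orb}{\mathcal{O}}
\newcommand*{\dd}{\mathrm{d}}
\newcommand*{\ii}{\mathrm{i}}
\newcommand*{\e}{\mathrm{e}}
\newcommand*{\pr}{\mathrm{pr}}
\newcommand*{\id}{\mathrm{id}}

\subjclass[2020]{53B40, 53C22, 57R18}
\keywords{Finsler structures, constant curvature, Weyl connections, spindle orbifolds}

\begin{document}
\title[Duality for Finsler 2-Spheres]{A Short Proof of the Duality Theorem for Finsler 2-Spheres of Constant Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of the theorem of Lange and Mettler which identifies Finsler $2$-spheres of curvature $1$ having only closed geodesics with positive Besse--Weyl structures on certain spindle orbifolds. Both directions follow from one covering lemma, applied first to the geodesic vector field and then to the vertical one. The proof needs neither the classification of Seifert fibrations of lens spaces, nor Epstein's theorem on periodic flows, nor prior knowledge of the lengths of the closed geodesics.
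\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Up to isometry, the round metric is the only reversible Finsler metric of constant curvature $1$ on $S^2$~\cite{Bry06}. Non-reversible ones exist in abundance. Besides Katok's examples~\cite{Kat}, there are those which Bryant obtained from Zoll metrics of positive Gauss curvature~\cite{Bry02}. His construction exchanges points and geodesics, and it produces metrics whose geodesics all have length $2\pi$. In general the closed geodesics may have different lengths. The possibilities were determined by Bryant, Foulon, Ivanov, Matveev and Ziller~\cite{BFIMZ}.

\subsection{The duality result}
Lange and Mettler~\cite{LM} extended Bryant's construction so as to capture every metric of curvature $1$ on $S^2$ whose geodesics are all closed. The Zoll sphere is then replaced by a \emph{spindle orbifold} $S^2(a_1,a_2)$, that is, an oriented $2$-sphere with two cone points of orders $a_1\geqslant a_2\geqslant 1$. The Zoll metric is replaced by a \emph{positive Besse--Weyl structure}: a torsion-free conformal connection which has only closed geodesics and whose symmetrised Ricci tensor is positive definite. We call the spindle \emph{admissible} if
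\begin{equation}\label{eq:adm}
2\mid a_1+a_2,\qquad c:=\gcd(a_1,a_2)\in\{1,2\},\qquad c^3\mid a_1a_2 .
\end{equation}
The purpose of this article is to give a simpler proof of~\cite[Theorem~1]{LM}:

\begin{maintheorem}[Lange, Mettler]
Passing to the space of oriented geodesics gives a one-to-one correspondence from Finsler structures on $S^2$ with curvature $1$ and only closed geodesics to positive Besse--Weyl structures on admissible spindle orbifolds. It has the following properties.
\begin{enumerate}
\item If the shortest closed geodesic has length $2\pi\ell$, then $\ell=p/q\in(\frac12,1]$ for coprime $p,q\in\mathbb{N}$, and the orbifold is $S^2(q,2p-q)$.
\item The inverse takes a structure on $S^2(a_1,a_2)$ to a Finsler structure whose shortest closed geodesic has length $2\pi\frac{a_1+a_2}{2a_1}$.
\item Two Finsler structures are isometric precisely when their Weyl structures are related by a diffeomorphism of oriented orbifolds.
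\end{enumerate}
\end{maintheorem}

The orientation convention in (3) is that of~\cite[\S4.6]{LM}. Remark~\ref{rem:orient} covers orientation reversing diffeomorphisms.

\subsection{Outline of the proof}
The proof in~\cite{LM} draws on the length theorem of~\cite{BFIMZ}, on the classification of Seifert fibrations of lens spaces and of their coverings~\cite{GL}, and on Epstein's theorem~\cite{Eps}. Its hardest step is to show that the dual of a Besse--Weyl orbifold has no singular points. For this, time reversal is lifted to $S^3$ and compared with the deck transformations, using a case distinction by parity and~\cite[Lemmas~3.4 and~3.5]{La20}.

We use none of these results. Both geometries live on a $3$-manifold $\Sigma$ with fundamental group $\Z_2$ which carries two vector fields $X$ and $V$. The Weyl orbifold is the orbit space of $X$ and the Finsler sphere is that of $V$. Lemma~\ref{lem:cover} shows that either orbit space is a spindle $S^2(b_1,b_2)$ whose bundle of directions is covered by $\Sigma$, with a degree $n$ satisfying
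\[
b_1+b_2=2n\qquad\text{and}\qquad\gcd(n,b_1)=1 .
\]
For $X$ this is the condition~\eqref{eq:adm}, and it also gives the periods of $X$. They all exceed $\pi$, so the time-$\pi$ map of $X$ has no fixed point. Since this map reverses $V$, the orbit space of $V$ must have $b_1=b_2$. The two equations now force $b_1=b_2=n=1$. This says at once that the dual surface is smooth and that its Finsler structure is single-valued.

Several ingredients have a history. The two constructions and the local computations behind them are due to Bryant~\cite{Bry97,Bry02,Bry06} and to Lange and Mettler~\cite{LM}; we include proofs. The covering map in Lemma~\ref{lem:cover} is familiar from contact geometry, see~\cite[\S2.2]{La26}, and the coprimality condition appears in the work of Geiges and Gonzalo~\cite{GG}. Pairing off cone points by means of a fixed point free reversal is an idea of Lange~\cite{La20} and of Frauenfelder, Lange and Suhr~\cite{FLS}, whose treatment of involutions of $\mathbb{RP}^3$ is the closest precedent for our argument. Our simplification comes from applying this idea directly on $\Sigma$ to the time-$\pi$ map, which need not be an involution, and from letting one lemma serve for both vector fields. On the Finsler side the time-$\pi$ map was studied in~\cite{Bry06,BFIMZ}. The flow of $X$ also yields a direct proof of the special case of Epstein's theorem that we require, see Appendix~\ref{app}.

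\section{Preliminaries}

Everything is smooth. The $3$-manifolds and $2$-orbifolds under consideration are closed, connected and orientable. A prime denotes the derivative of a map.

\subsection{Orbit spaces and spindle orbifolds}\label{sub:orb}
Let $Y$ be a nowhere vanishing vector field on a $3$-manifold $\Sigma$. The \emph{order} of a closed orbit is the order of the germ of its first return map to a transverse disc. If the order $m$ is finite, then the return map preserves the orientation and an averaged metric, so it is a rotation in normal coordinates. All other nearby orbits are thus closed and of order $1$. Hence the closed orbits of finite order fill an open set, on which
\[
P:=(\text{order})\cdot(\text{minimal period})
\]
is a smooth function, being locally the time of the $m$-th return.

We call $Y$ \emph{Seifert} if this open set is all of $\Sigma$. In that case $PY$ generates a circle action. The transverse discs are charts which make the orbit space $\Sigma/Y$ a $2$-orbifold, an orbit of order $m$ becoming a point of order $m$. We will use the standard fact that $\pi_1(\Sigma)$ surjects onto the orbifold fundamental group of $\Sigma/Y$~\cite[Lemma~3.2]{Sco}.

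For a $2$-orbifold $\Orb$ let $\Sb\Orb$ denote its bundle of oriented tangent directions. It is a manifold, since a non-trivial rotation fixes no direction. The order of the group in the next lemma is known from~\cite[Lemma~3.1]{La20}.

\begin{lemma}\label{lem:spindle}
Let $\Orb=S^2(a_1,a_2)$. Then $\pi_1(\Sb\Orb)$ is cyclic of order $a_1+a_2$. Hence, up to isomorphism, $\Sb\Orb$ has exactly one connected $n$-fold covering for each divisor $n$ of $a_1+a_2$. All fibres of $\Sb\Orb\to\Orb$ have connected preimage in this covering if and only if $\gcd(n,a_1)=1$.
\end{lemma}

\begin{proof}
Cut $\Orb$ along an equator into two cones $D^2/\Z_{a_j}$. The fundamental group of the torus over the equator has a basis consisting of the fibre $h$ and the tangential lift $e$ of the equator, oriented as the boundary of the first cone. Over this cone lies $(D^2\times S^1)/\Z_{a_1}$, which the map $(z,v)\mapsto(z/v,v^{a_1})$ identifies with a solid torus. Its meridian is the image of $\partial D^2\times\{1\}$. In $\partial D^2\times S^1$ the latter curve is homologous to the tangential lift of $\partial D^2$ minus a fibre, so the meridian is $a_1e-h$. The second cone induces the opposite orientation on the equator, and its meridian is $-a_2e-h$. By van Kampen's theorem
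\[
\pi_1(\Sb\Orb)=\Z e/(a_1+a_2)\Z e,\qquad h=a_1e .
\]
The preimage of a regular fibre is connected exactly if $h$ generates the deck group $\Z_n$, that is, if $\gcd(n,a_1)=1$. In that case each singular fibre generates $\Z_n$ too, because $h$ is a multiple of it.
\end{proof}

\begin{lemma}\label{lem:arith}
Suppose $a_1+a_2=2n$ with $n\in\mathbb{N}$. Then $S^2(a_1,a_2)$ is admissible if and only if $\gcd(n,a_1)=1$.
\end{lemma}

\begin{proof}
If $a_1$ is odd, then $c=\gcd(n,a_1)$ is odd and both conditions mean $c=1$. If $a_1$ is even, both mean that $a_1/2$ and $a_2/2$ are coprime and of opposite parity.
\end{proof}

\subsection{Finsler structures}
We describe a Finsler metric on an oriented surface $M$ by its \emph{Finsler structure}, the hypersurface $\Sigma\subset TM$ of unit vectors. It submerses onto $M$ and meets each tangent plane in a simple closed curve of non-vanishing curvature around the origin. By a theorem of Cartan, see~\cite[Theorem~1]{Bry97}, $\Sigma$ has exactly one coframing $(\chi,\eta,\nu)$ with the following three properties. The form $\chi\wedge\eta$ is a positive multiple of the pullback of a positive area form on $M$. Along the tangential lift of a unit speed curve we have $\chi=\dd t$ and $\eta=0$. Lastly,
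\begin{equation}\label{eq:cartan}
\dd\chi=\nu\wedge\eta,\qquad \dd\eta=(\chi-I\eta)\wedge\nu,\qquad \dd\nu=-(K\chi-J\nu)\wedge\eta
\end{equation}
for some functions $I,J,K$. The function $K$ is the \emph{(Finsler--Gauss) curvature}. In the dual framing $(X,H,V)$, the field $X$ generates the geodesic flow and the orbits of $V$ are the fibres of $\Sigma\to M$.

A coframing of an arbitrary $3$-manifold $\Sigma$ which satisfies~\eqref{eq:cartan} is a \emph{generalised Finsler structure}~\cite{Bry97}. \emph{From now on this term includes the condition $K=1$.} From~\eqref{eq:cartan} we read off
\begin{equation}\label{eq:brackets}
[V,X]=H,\qquad [V,H]=-X-IH-JV .
\end{equation}
In terms of $\omega:=\nu+\ii\eta$, the structure equations say that
\begin{equation}\label{eq:complex}
\dd\chi=\nu\wedge\eta,\qquad \dd\omega=\ii(\chi-\rho)\wedge\omega
\end{equation}
for a real $1$-form $\rho$ with $\rho(X)=0$, namely $\rho=I\eta+J\nu$. A real $1$-form is determined by its wedge product with $\omega$, so $\rho$ is determined by~\eqref{eq:complex}. Since $\mathrm{L}_X\chi=0$ and $\mathrm{L}_X\omega=\ii\omega$, the flow $\phi_t$ of $X$ therefore satisfies
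\begin{equation}\label{eq:flow}
\phi_t^*\chi=\chi,\qquad\phi_t^*\omega=\e^{\ii t}\omega,\qquad\phi_t^*\rho=\rho .
\end{equation}
In particular,
\begin{equation}\label{eq:turn}
\phi_t'(V)=\cos(t)\,V+\sin(t)\,H .
\end{equation}
We write $\psi_s$ for the flow of $V$.

\begin{lemma}\label{lem:seifert}
Let $Y$ be one of the fields $X,V$ of a generalised Finsler structure. If all orbits of $Y$ are closed, then $Y$ is Seifert.
\end{lemma}

\begin{proof}
By~\eqref{eq:flow} the return maps of $X$ preserve the metric which $\nu^2+\eta^2$ induces on transverse discs, so they are rotations. A closed orbit meets a compact transverse disc in a finite set, so these rotations have finite order. The case $Y=V$ is proved in Appendix~\ref{app}.
\end{proof}

The following criterion is Bryant's~\cite[Propositions~1 and~2]{Bry97}.

\begin{lemma}\label{lem:finsler}
Let $\Sigma$ carry a generalised Finsler structure for which $V$ is Seifert, with projection $\tau:\Sigma\to M=\Sigma/V$. Suppose that $M$ has no singular points and that $\Psi:=\tau'\circ X:\Sigma\to TM$ induces a diffeomorphism $\Sigma\to\Sb M$. Orient $M$ by $\chi\wedge\eta$. Then $\Psi$ embeds $\Sigma$ as a Finsler structure whose Cartan coframing is the given one.
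\end{lemma}

\begin{proof}
By assumption $\Psi$ is an embedding, and $\xi(s)=\Psi(\psi_s(u))$ traces out a simple closed curve around the origin of $T_{\tau(u)}M$. By~\eqref{eq:brackets} we have $\dot\xi=\tau'(H)$ and $\ddot\xi=-\xi-I\dot\xi$. Hence $\det(\dot\xi,\ddot\xi)=\det(\xi,\dot\xi)\neq0$, and $\Psi(\Sigma)$ is a Finsler structure. The tangential lift of a unit speed curve has velocity $X$ modulo $V$, so $\chi=\dd t$ and $\eta=0$ along it. The uniqueness in Cartan's theorem finishes the proof.
\end{proof}

\subsection{Weyl structures}
A Riemannian metric $g$ and a $1$-form $\theta$ on an oriented $2$-orbifold $\Orb$ define the \emph{Weyl connection}
\begin{equation}\label{eq:weyl}
\nabla_YZ={}^g\nabla_YZ+g(Y,Z)\theta^\sharp-\theta(Y)Z-\theta(Z)Y,
\end{equation}
where ${}^g\nabla$ is the Levi-Civita connection. The pairs $(\e^{2f}g,\theta+\dd f)$ with $f\in C^\infty(\Orb)$ all give the same connection and together form a \emph{Weyl structure}. It is \emph{Besse} if every maximal geodesic closes up to an immersed circle, so that its lift to $\Sb\Orb$ is a circle. It is \emph{positive} if the symmetric part $(K_g-\delta_g\theta)g$ of the Ricci tensor is positive definite. Here $K_g$ is the Gauss curvature and $\delta_g$ the co-differential. In the positive case this tensor is itself a metric in the conformal class. Choosing it as $g$, we obtain the unique representative with $K_g-\delta_g\theta=1$, called the \emph{natural gauge} in~\cite{LM}.

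We identify $\Sb\Orb$ with the unit tangent bundle of $g$ and write $\pr:\Sb\Orb\to\Orb$ for the projection. At a unit vector $v$, let $\alpha$ and $\beta$ be the components of $\pr'$ in the positive orthonormal basis $(v,v^\perp)$. With the Levi-Civita connection form $\zeta$ they satisfy
\begin{equation}\label{eq:riem}
\dd(\alpha+\ii\beta)=-\ii\zeta\wedge(\alpha+\ii\beta),\qquad\dd\zeta=-K_g\,\alpha\wedge\beta .
\end{equation}
Consider the coframing
\begin{equation}\label{eq:dict}
\chi=\pr^*(\star_g\theta)-\zeta,\qquad\eta=\beta,\qquad\nu=\alpha .
\end{equation}

\begin{lemma}\label{lem:weyl}
The coframing~\eqref{eq:dict} is a generalised Finsler structure if and only if $K_g-\delta_g\theta=1$, and then $\rho=\pr^*(\star_g\theta)$. The orbits of $X$ are the fibres of $\pr$, with minimal period $2\pi/m$ over a point of order $m$. The orbits of $V$ are the lifts of the oriented geodesics of $\nabla$.
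\end{lemma}

\begin{proof}
By~\eqref{eq:riem} the second equation in~\eqref{eq:complex} holds with $\rho=\pr^*(\star_g\theta)$, while $\dd\chi=(K_g-\delta_g\theta)\,\nu\wedge\eta$. The field $X$ is given by $\alpha=\beta=0$ and $\zeta=-1$, so it rotates unit vectors with unit angular speed. The lift of a curve $\gamma$ parametrised by $g$-arc length has $\alpha=1$ and $\beta=0$, and the value of $\zeta$ on it is the geodesic curvature $k_\gamma$. By~\eqref{eq:weyl} the normal component of $\nabla_{\dot\gamma}\dot\gamma$ is $k_\gamma+\theta(\dot\gamma^\perp)=k_\gamma-(\star_g\theta)(\dot\gamma)$. It vanishes precisely when $\chi$ vanishes on the lift.
\end{proof}

\begin{lemma}\label{lem:descend}
Let $\Sigma$ carry a generalised Finsler structure for which $X$ is Seifert, with projection $\lambda:\Sigma\to\Orb=\Sigma/X$. Then $\nu\wedge\eta$ orients $\Orb$, and
\begin{equation}\label{eq:descend}
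\lambda^*g=\nu^2+\eta^2,\qquad\lambda^*(\star_g\theta)=\rho
\end{equation}
define the natural gauge $(g,\theta)$ of a positive Weyl structure on $\Orb$. The map $\Phi:=\lambda'\circ V:\Sigma\to\Sb\Orb$ pulls~\eqref{eq:dict} back to the given coframing.
\end{lemma}

\begin{proof}
The tensors $\nu\wedge\eta$, $\nu^2+\eta^2$ and $\rho$ annihilate $X$ and are invariant by~\eqref{eq:flow}, so they descend to $\Orb$. As $(\lambda'(V),\lambda'(H))$ is a positive orthonormal basis, we have $\Phi^*(\alpha+\ii\beta)=\omega$. Comparing~\eqref{eq:complex} with~\eqref{eq:riem} gives $\Phi^*\zeta=\rho-\chi$. Thus $\Phi$ pulls~\eqref{eq:dict} back to the given coframing, and $\dd\chi=\nu\wedge\eta$ forces $K_g-\delta_g\theta=1$.
\end{proof}

\section{The Duality Theorem}

The following lemma does the topological work in both directions.

\begin{lemma}\label{lem:cover}
Let $\Sigma$ be a $3$-manifold with $\pi_1(\Sigma)\cong\Z_2$ carrying a generalised Finsler structure, and let $(Y,Z)$ be either $(X,V)$ or $(V,X)$. Suppose that $Y$ is Seifert, with projection $\lambda:\Sigma\to\mathcal{B}=\Sigma/Y$. Then $\mathcal{B}$ is a spindle $S^2(b_1,b_2)$, and $\lambda'\circ Z$ induces a covering $\Sigma\to\Sb\mathcal{B}$ whose degree $n$ satisfies
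\[
b_1+b_2=2n\qquad\text{and}\qquad\gcd(n,b_1)=1 .
\]
\end{lemma}

\begin{proof}
The orbifold fundamental group of $\mathcal{B}$ is a quotient of $\Z_2$. If $\mathcal{B}$ had positive genus, this group would surject onto $\Z$. If $\mathcal{B}$ had three or more singular points, it would surject onto a rotational triangle group, which has at least four elements. So $\mathcal{B}$ is a spindle.

Along an orbit of $Y$ the derivative of $\lambda'(Z)$ is $\lambda'([Y,Z])=\pm\lambda'(H)$, which is linearly independent of $\lambda'(Z)$. The direction of $\lambda'(Z)$ therefore turns with non-zero speed. Hence $\Sigma\to\Sb\mathcal{B}$ is a local diffeomorphism and, by compactness, a covering. Comparing the orders of the fundamental groups, we get $b_1+b_2=2n$ from Lemma~\ref{lem:spindle}. The preimage of each fibre is a single orbit of $Y$, so the same lemma gives $\gcd(n,b_1)=1$.
\end{proof}

We can now prove the result stated in the introduction.

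\setcounter{maintheorem}{0}
\begin{maintheorem}[Lange, Mettler]
Passing to the space of oriented geodesics gives a one-to-one correspondence from Finsler structures on $S^2$ with curvature $1$ and only closed geodesics to positive Besse--Weyl structures on admissible spindle orbifolds. It has the following properties.
\begin{enumerate}
\item If the shortest closed geodesic has length $2\pi\ell$, then $\ell=p/q\in(\frac12,1]$ for coprime $p,q\in\mathbb{N}$, and the orbifold is $S^2(q,2p-q)$.
\item The inverse takes a structure on $S^2(a_1,a_2)$ to a Finsler structure whose shortest closed geodesic has length $2\pi\frac{a_1+a_2}{2a_1}$.
\item Two Finsler structures are isometric precisely when their Weyl structures are related by a diffeomorphism of oriented orbifolds.
\end{enumerate}
\end{maintheorem}

\begin{proof}
\emph{From Finsler to Weyl.} Let $\Sigma\subset TS^2$ have curvature $1$ and only closed geodesics. Then $\pi_1(\Sigma)\cong\Z_2$, and $X$ is Seifert by Lemma~\ref{lem:seifert}. Lemma~\ref{lem:descend} provides a positive Weyl structure on $\Orb=\Sigma/X$ and a map $\Phi:\Sigma\to\Sb\Orb$ preserving the coframings. By Lemma~\ref{lem:cover} for $(X,V)$, we have $\Orb=S^2(a_1,a_2)$ and $\Phi$ is a covering whose degree $p$ satisfies
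\begin{equation}\label{eq:p}
a_1+a_2=2p,\qquad\gcd(p,a_1)=1 .
\end{equation}
So $\Orb$ is admissible by Lemma~\ref{lem:arith}. The orbits of $V$ in $\Sb\Orb$ are the images of the fibres of $\Sigma\to S^2$. They are thus closed, and the Weyl structure is Besse by Lemma~\ref{lem:weyl}.

Each orbit of $X$ in $\Sigma$ covers a fibre of $\Sb\Orb$ exactly $p$ times. Over a point of order $m$ its minimal period is therefore $2\pi p/m$, and the smallest period is
\begin{equation}\label{eq:short}
\frac{2\pi p}{a_1}=\pi\Big(1+\frac{a_2}{a_1}\Big)\in(\pi,2\pi].
\end{equation}
Together with~\eqref{eq:p} this proves (1), with $q=a_1$.

\medskip
\emph{From Weyl to Finsler.} Conversely, let $(g,\theta)$ be the natural gauge of a positive Besse--Weyl structure on an admissible spindle $\Orb=S^2(a_1,a_2)$. By Lemma~\ref{lem:arith} there is an integer $p$ satisfying~\eqref{eq:p}. Let $\kappa:\Sigma\to\Sb\Orb$ be the connected $p$-fold covering, so that $\pi_1(\Sigma)\cong\Z_2$, and pull the generalised Finsler structure~\eqref{eq:dict} back to $\Sigma$. By Lemma~\ref{lem:spindle} the preimage of each fibre is a single orbit of $X$. The smallest period of $X$ is therefore again given by~\eqref{eq:short}. In particular, $\phi_\pi$ has no fixed point.

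The orbits of $V$ are closed, because the Weyl structure is Besse and $\kappa$ is finite. So $V$ is Seifert by Lemma~\ref{lem:seifert}. Lemma~\ref{lem:cover} for $(V,X)$ shows that $M=\Sigma/V$ is a spindle $S^2(b_1,b_2)$ and that $X$ induces a covering $\Sigma\to\Sb M$ of degree $n$, where $b_1+b_2=2n$ and $\gcd(n,b_1)=1$.

By~\eqref{eq:turn} the diffeomorphism $\phi_\pi$ sends $V$ to $-V$. Hence it permutes the orbits of $V$, preserving their orders and reversing their directions. If $b_1>b_2$, then $\phi_\pi$ maps the only orbit of order $b_1$ to itself. This is impossible, since an orientation reversing diffeomorphism of a circle has a fixed point. Thus $b_1=b_2=n$, and $\gcd(n,b_1)=1$ yields
\[
b_1=b_2=n=1 .
\]
So $M$ is a smooth $2$-sphere and $\Sigma\to\Sb M$ is a diffeomorphism. Lemma~\ref{lem:finsler} now realises $\Sigma$ as a Finsler structure on $M$ with curvature $1$ and geodesic flow $\phi_t$. All its geodesics are closed, and by~\eqref{eq:short} the shortest has the length claimed in (2).

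\medskip
\emph{The constructions are mutually inverse.} If we start from a Finsler structure $\Sigma$, then $\Phi$ is a connected $p$-fold covering preserving the coframings, so it may serve as $\kappa$. The map $\tau$ of Lemma~\ref{lem:finsler} is then the base point projection and $\Psi(u)=\tau'(X(u))=u$. We thus recover $\Sigma$. If we start from a Weyl structure, then $\pr\circ\kappa$ induces a bijection $\Sigma/X\to\Orb$. It is a diffeomorphism of orbifolds, since $\kappa$ maps small discs transverse to $X$ diffeomorphically onto such discs. By~\eqref{eq:dict} and Lemma~\ref{lem:weyl}, it preserves the orientation and the original pair $(g,\theta)$ satisfies~\eqref{eq:descend}. We thus recover the Weyl structure.

\medskip
\emph{Isometries.} Finally, by Cartan's theorem the derivative of a Finsler isometry preserves $\chi$ and multiplies $\omega$ by $\pm1$, according to its effect on the orientation of $S^2$. In either case it preserves $X$, $\nu\wedge\eta$, $\nu^2+\eta^2$ and $\rho$. It therefore descends to a diffeomorphism of oriented orbifolds relating the Weyl structures. Conversely, such a diffeomorphism relates the natural gauges, so its derivative relates the coframings~\eqref{eq:dict}. By the uniqueness in Lemma~\ref{lem:spindle}, the derivative lifts to a diffeomorphism $F:\Sigma_1\to\Sigma_2$ of the $p$-fold coverings. As $F$ preserves $V$, it descends to a diffeomorphism $f:M_1\to M_2$. As $F$ preserves $X$, we have $f'\circ\Psi_1=\Psi_2\circ F$. So $f$ is an isometry, and it preserves the orientation. This proves (3).
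\end{proof}

\begin{remark}\label{rem:orient}
Reversing the orientation of $\Orb$ changes~\eqref{eq:dict} to $(-\chi,-\eta,\nu)$ and hence $(X,V)$ to $(-X,V)$. The dual Finsler structure $\Sigma\subset TS^2$ is then replaced by its reverse $-\Sigma$. Consequently, two of the Weyl structures are related by an orientation reversing diffeomorphism precisely when the dual of one is isometric to the reverse of the dual of the other.
\end{remark}

\begin{remark}
The proof shows that all prime closed geodesics have length $2\pi p$, with at most two exceptions, of lengths $2\pi p/q$ and $2\pi p/(2p-q)$. For metrics with only closed geodesics this recovers the lengths found in~\cite[Theorem~2]{BFIMZ}.
\end{remark}

\appendix
\section{The Orbits of the Vertical Vector Field}\label{app}

Here we prove Lemma~\ref{lem:seifert} for $Y=V$. This is a special case of Epstein's theorem~\cite{Eps}. The Baire category scheme goes back to Montgomery~\cite{Mon}, the study of the return map at a non-isolated fixed point is modelled on~\cite{Eps,EMS}, and the averaging map $h$ below is the one from Bochner's linearisation theorem. The main difficulty in the general case is to bound the number of times an orbit returns to a transverse disc. In our situation~\eqref{eq:turn} supplies an immersed Birkhoff annulus~\cite{Bir} through every point, and the bound is an intersection number.

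\begin{proof}[Proof of Lemma~\ref{lem:seifert} for $Y=V$]
Let $E$ be the union of the orbits of infinite order. By \S\ref{sub:orb} it is compact and $P$ is smooth on its complement. Suppose that $E\neq\emptyset$. The minimal period $T$ is lower semicontinuous, so by Baire's theorem $T|_E$ is continuous at some $u\in E$. Let $C$ be the orbit of $V$ through $\phi_{-\pi/2}(u)$ and consider the annulus
\[
A:C\times[0,\pi]\to\Sigma,\qquad A(v,t)=\phi_t(v).
\]
By~\eqref{eq:turn} it is immersed, its interior is transverse to $V$, and its boundary circles are orbits of $V$. Let $D_0$ be an embedded compact disc around $u$ which is the image of a disc in the interior of the annulus. On a smaller open disc $D$ around $u$ we have the return map
\[
f:D\to D_0,\qquad f(x)=\psi_{r(x)}(x),
\]
where $r(x)$ is the unique time near $T(u)$ at which the orbit of $x$ meets $D_0$. The function $r$ is smooth and $f$ is an orientation preserving embedding. By the choice of $u$ we may shrink $D$ so that $r=T$, and hence $f=\id$, on $D\cap E$. We show that $f=\id$ on every component $W$ of $D\setminus E$ as well. Then the orbit of $u$ has order $1$, contradicting $u\in E$.

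\smallskip
\emph{Step 1: There is a $k$ such that every orbit through $W$ meets $D_0$ in at most $k$ points.} The loops $\gamma_x(s)=\psi_{sP(x)}(x)$, $s\in\R/\Z$, depend smoothly on $x\in W$. The boundary orbits of $A$ meet $D_0$ in a finite set $N$. For $x\in W\setminus N$ the loop $\gamma_x$ avoids the boundary of $A$ and is transverse to $A$. So the number of solutions $(s,v,t)$ of $\gamma_x(s)=A(v,t)$ is finite and locally constant in $x$. Since $W\setminus N$ is connected, this number is constant, and the claim follows.

\smallskip
\emph{Step 2: We have $f=\id$ on a non-empty open subset of $W$.} As $u\notin W$, there is a boundary point $w$ of $W$ in $D$. It lies in $E$ and is thus fixed by $f$. Put $m=k!$. For $x\in W$ close to $w$, two of the points $x,f(x),\dots,f^k(x)$ coincide by Step~1, so that $f^m(x)=x$. By continuity $f'(w)^m=\id$. If $w$ were isolated in $D\cap E$, then $W$ would contain a punctured neighbourhood of $w$ and the orbit of $w$ would have finite order. Hence $w$ is a limit of other fixed points of $f$, and $1$ is an eigenvalue of $f'(w)$. An orientation preserving linear map of the plane of finite order is conjugate to a rotation, so $f'(w)=\id$. In coordinates centred at $w$ the map
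\[
h=\id+f+\dots+f^{m-1}
\]
therefore has derivative $m\cdot\id$ at $w$ and is injective near $w$. Since $h\circ f-h=f^m-\id$, we conclude that $f(x)=x$ for all $x\in W$ close to $w$.

\smallskip
\emph{Step 3: We have $f=\id$ on $W$.} At a point $x_0$ of the open set from Step~2, the germ of $f$ is trivial and is a power of the first return map of the orbit of $x_0$. Hence $r(x_0)=jP(x_0)$ for some integer $j$. Both $s=r(x)$ and $s=jP(x)$ are continuous solutions on $W$ of the condition $\psi_s(x)\in D_0$. By transversality the set on which they agree is open, and it is evidently closed in $W$. Thus $r=jP$ and $f=\id$ on all of $W$.
\end{proof}

\end{document}
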